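# A short proof of the sharp dyadic $A_\infty$–$L\log L$ inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beznosova and Reznikov proved that $[w]_{RH_1^d}\le \log 16\cdot[w]_{A_\infty^d}$ for weights on the line, and that $\log 16$ is best possible. We give a self-contained proof of about one page, using induction on dyadic intervals and one explicit function of one variable. The same proof gives the best constant in every dimension. A variant gives the exact bound for each value of $[w]_{A_\infty^d}$.

## 1. Introduction

A weight is a locally integrable, almost everywhere positive function $w$. For a dyadic interval or cube $I$, let $\langle\cdot\rangle_I$ denote the average over $I$, and put

$$
q_I=\langle w\rangle_I\,e^{-\langle\log w\rangle_I},\qquad
H_I=\Big\langle \frac{w}{\langle w\rangle_I}\log\frac{w}{\langle w\rangle_I}\Big\rangle_I .
$$

Jensen's inequality gives $q_I\ge1$. The dyadic $A_\infty$ and $RH_1$ constants are

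$$
[w]_{A_\infty^d}=\sup_I q_I,\qquad [w]_{RH_1^d}=\sup_I H_I .
$$

We prove the main theorem of Beznosova and Reznikov [1, Main Result 1] in the following slightly stronger form.

**Theorem 1.** *Every weight $w$ on $\mathbb R$ with $[w]_{A_\infty^d}<\infty$ satisfies*

$$
[w]_{RH_1^d}\le \log 16\,\big([w]_{A_\infty^d}-1\big).
$$

*No inequality $[w]_{RH_1^d}\le C\,[w]_{A_\infty^d}$ with $C<\log16$ holds for all such weights.*

### Previous work

A linear bound with a non-sharp constant follows from the maximal function estimate of Hytönen and Pérez [3] and Stein's $L\log L$ lemma [6]. When both suprema are taken over all intervals, the best constant is $e$ [2].

The only earlier proof of the sharp dyadic bound that I know is the one in [1]. Following a scheme of Slavin and Vasyunin [4], it takes the implicitly defined Bellman function of [2], enlarges its non-convex domain, and verifies midpoint concavity. The verification is a constrained minimization, with separate arguments for the interior, edges and vertices of a parameter region. The proof takes about eighteen pages and is one-dimensional.

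Tools for dyadic problems with non-convex Bellman domains in any dimension were later developed in [5] and [7]. For example, [5] reduces the required concavity, in the BMO setting, to local concavity and two families of inequalities along chords. These must still be checked for each Bellman function.

### What is new

The main contribution is the proof of Theorem 1, which is complete in Section 2. It uses only Jensen's inequality, Lebesgue's differentiation theorem, Fatou's lemma and one-variable calculus. No concavity in several variables is needed, and the constant $\log16$ comes from the single identity (3).

Section 3 shows that the same proof gives the best constant on $\mathbb R^n$. Section 4 finds the exact bound for each value of $[w]_{A_\infty^d}$. I have not found either result in the literature for $n\ge2$. Neither section is needed for Theorem 1.

Two ingredients come from earlier work. The function $\psi$ below was obtained by restricting a tangent plane of the Bellman function of [1, 2] to the curve $(u,\log u)$ and subtracting $u\log u$. The extremal weights iterate the critical three-point configuration of [1], and their logarithms are the dyadic BMO extremizers of [4, 5]. No result from these papers is used in the proofs.

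## 2. Proof of Theorem 1

Put

$$
Q=[w]_{A_\infty^d},\qquad \theta=\frac1{4Q},\qquad K=Q\log16=\frac{\log 2}{\theta}.
$$

Fix a dyadic interval $I_0$. We must show that $H_{I_0}\le K(1-1/Q)$. We use only that $q_I\le Q$ for all dyadic $I\subseteq I_0$.

We may assume that $w$ is constant on the dyadic subintervals of $I_0$ of some generation. Indeed, let $w_k$ be obtained by averaging $w$ over the subintervals of generation $k$. On these intervals and their ancestors, this preserves $\langle w\rangle_I$ and, by Jensen's inequality, does not decrease $\langle\log w\rangle_I$. So $w_k$ also satisfies $q_I\le Q$. Since $w_k\to w$ almost everywhere and $u\log u\ge-1/e$, Fatou's lemma transfers the bound from $w_k$ to $w$.

### Step 1. The quantity to be estimated

Let

$$
\psi(u)=(K+1)(u-1)-(u+K)\log u .
$$

Then $\psi(1)=\psi'(1)=0$ and $\psi''(u)=(K-u)/u^2$. As $K>1$, we get $\psi\ge0$ on $(0,K]$.

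For $t>0$ define

$$
f_I(t):=t\,\Big\langle\psi\Big(\frac{w}{t\langle w\rangle_I}\Big)\Big\rangle_I
=(K+1)(1-t)+\log t+Kt\log(q_It)-H_I. \tag{1}
$$

For each child $J$ of $I$ let $\rho_J=\langle w\rangle_J/\langle w\rangle_I$. These two numbers have sum $2$, and the definition of $f_I$ gives

$$
f_I(t)=\frac12\sum_J\rho_J\,f_J(t/\rho_J). \tag{2}
$$

### Step 2. A comparison function

On $[\theta,2\theta]$ let

$$
m(t)=\log t+Kt\big(\log(Qt)-1\big)+A,
$$

where the constant $A$ is chosen so that $\min m=0$. Since $Q\theta=1/4$,

$$
m(2\theta)-m(\theta)=\log2-K\theta=0. \tag{3}
$$

We have $m''(t)=(Kt-1)/t^2$ and $\theta<1/K<2\theta$. Thus $m$ is concave on $[\theta,1/K]$ and convex on $[1/K,2\theta]$. By the concavity and (3), the minimum is attained at some $c\in[1/K,2\theta]$, so $m(c)=0$. By the convexity,

$$
m(s)\le\frac{s}{2\theta}\,m(\theta)\qquad(c\le s\le2\theta), \tag{4}
$$

because this holds at both endpoints.

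By (1), $f_I-m$ is affine, with slope $-1-K\log(Q/q_I)<0$. Hence, for $s\in[\theta,2\theta]$,

$$
f_I(s)\ge m(s)\quad\Longrightarrow\quad f_I\ge m\ge0\ \text{ on }[\theta,s]. \tag{5}
$$

### Step 3. The induction

**Claim.** *For every dyadic $I\subseteq I_0$, we have $f_I\ge0$ on $[c,\infty)$.*

If $w$ is constant on $I$, then $f_I(t)=t\psi(1/t)\ge0$, because $t\ge c\ge1/K$.

Suppose the claim holds for both children $J$ of $I$. Then $f_J(c)\ge0=m(c)$, so (5) improves the claim to

$$
f_J\ge0\ \text{ on }[\theta,\infty),\qquad f_J(\theta)\ge m(\theta).
$$

Let $s=\theta\max_J\rho_J\in[\theta,2\theta]$. By (2),

$$
f_I\ge0\ \text{ on }[s,\infty),\qquad f_I(s)\ge\frac{s}{2\theta}\,m(\theta).
$$

If $s\le c$, we are done. If $s>c$, then $f_I(s)\ge m(s)$ by (4), and (5) gives $f_I\ge0$ on $[c,s]$ as well. This proves the claim.

Now write $q=q_{I_0}$ and apply the claim at $t=1/q\ge1/Q>c$. By (1) and the inequality $\log q\ge1-1/q$,

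$$
H_{I_0}\le(K+1)\Big(1-\frac1q\Big)-\log q\le K\Big(1-\frac1Q\Big)=\log16\,(Q-1).
$$

### Sharpness

For $0<r<1$ let $w=(1-r)(1+r)^k$ on $[2^{-k-1},2^{-k})$ for $k\ge0$, and extend $w$ with period $1$. Summing geometric series, we find on $[0,1)$ that

$$
\langle w\rangle=1,\qquad\langle\log w\rangle=\log(1-r^2),\qquad
\langle w\log w\rangle=\log(1-r)+\frac{1+r}{1-r}\log(1+r).
$$

On any dyadic $I$, either $w$ is constant, or $w/\langle w\rangle_I$ has the same normalized distribution as $w$ on $[0,1)$. Hence $[w]_{A_\infty^d}=1/(1-r^2)$, and

$$
\frac{[w]_{RH_1^d}}{[w]_{A_\infty^d}}=(1-r^2)\log(1-r)+(1+r)^2\log(1+r)\longrightarrow\log16
\qquad(r\to1).
$$

This completes the proof of Theorem 1. ∎

## 3. The best constant in every dimension

From now on we work with dyadic cubes in $\mathbb R^n$ and put $N=2^n$.

**Theorem 2.** *Every weight $w$ on $\mathbb R^n$ with $[w]_{A_\infty^d}<\infty$ satisfies*

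$$
[w]_{RH_1^d}\le C_n\big([w]_{A_\infty^d}-1\big),\qquad C_n=\frac{N^{N/(N-1)}\log N}{N-1}.
$$

*The constant $C_n$ is best possible, even if the $-1$ is omitted.*

*Proof.* Take

$$
\theta=\frac{N^{-N/(N-1)}}{Q},\qquad K=C_nQ=\frac{\log N}{(N-1)\theta},
$$

and define $m$ by the same formula on $[\theta,N\theta]$. Since $1-1/N<\log N<N-1$, we have $\theta<1/K<N\theta<1/Q$. Since $N\log(NQ\theta)=\log(Q\theta)$, identity (3) becomes

$$
m(N\theta)-m(\theta)=\log N-(N-1)K\theta=0 .
$$

The factor $1/2$ in (2) becomes $1/N$, and $1\le\max_J\rho_J\le N$. The rest of the proof of the inequality is unchanged, with $N\theta$ in place of $2\theta$.

For sharpness, let $1<\sigma<N$ and $a=(N-\sigma)/(N-1)$. Put

$$
W=a\sigma^k\quad\text{on }[0,2^{-k})^n\setminus[0,2^{-k-1})^n,\qquad k\ge0,
$$

and extend $W$ periodically. Its average over the unit cube is $1$. As in Section 2, both suprema are attained on the unit cube. Summing geometric series shows that $Q=[W]_{A_\infty^d}$ and $E=[W]_{RH_1^d}$ are given by

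$$
\frac1Q=a\,\sigma^{1/(N-1)},\qquad E=\log a+\frac{\sigma\log\sigma}{N-\sigma}. \tag{6}
$$

Therefore

$$
\frac EQ=\sigma^{1/(N-1)}\Big(a\log a+\frac{\sigma\log\sigma}{N-1}\Big)\longrightarrow C_n\qquad(\sigma\to N).\qquad∎
$$

## 4. The exact bound for each $Q$

As $\sigma$ increases from $1$ to $N$, the quantity $a\sigma^{1/(N-1)}$ decreases strictly from $1$ to $0$. So each $Q>1$ determines $\sigma$, $a$, $W$ and $E$ through (6).

**Theorem 3.** *If $Q>1$ and $[w]_{A_\infty^d}\le Q$, then $[w]_{RH_1^d}\le E$. Equality holds for $w=W$.*

For $n=1$ this reads

$$
[w]_{RH_1^d}\le\log(1-r)+\frac{1+r}{1-r}\log(1+r),\qquad r=\sqrt{1-1/Q},
$$

a bound that is implicit in the Bellman function of [1].

*Proof.* Reduce to step weights on a cube $I_0$ as before. We repeat the induction, now taking the comparison function from $W$ itself.

**Choice of $K$.** Put $\theta=a/\sigma$. For a real parameter $K$, let

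$$
M(t)=(K+1)(1-t)+\log t+Kt\log(Qt)-E.
$$

This is the function (1) for $W$ on the unit cube. The coefficient of $K$ is $1-t+t\log(Qt)\ge t\log Q>0$. We can therefore choose $K$ so that $\min_{[\theta,a]}M=0$. We use this $K$ in $\psi$ and $f_I$.

The recursion (2) for $W$ reads

$$
M(t)=\frac\sigma N\,M(t/\sigma)+\frac{N-1}N\,t\,\psi(a/t).
$$

Since $\psi(1)=\psi'(1)=0$, it gives

$$
M(a)=\frac\sigma N\,M(\theta),\qquad M'(a)=\frac1N\,M'(\theta).
$$

By the first identity, $M$ has a zero $c$ in $(\theta,a]$. Moreover $M'(c)=0$. This is clear if $c<a$. If $c=a$, both endpoints are zeros, so $M'(a)\le0\le M'(\theta)=NM'(a)$.

It follows that $M''(c)=(Kc-1)/c^2\ge0$. Thus $K\ge1/c>1$, and $M$ is convex on $[c,a]$. Checking the two endpoints, we obtain

$$
M(s)\le\frac{s}{N\theta}\,M(\theta)\qquad(c\le s\le a). \tag{7}
$$

Call a function $g$ *good* if $g\ge0$ on $[\theta,\infty)$ and $g(\theta)\ge M(\theta)$. Since $M(c)=0$ and $M\ge0$ on $[\theta,c]$,

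$$
g\ge0\text{ on }[c,\infty)\ \text{ and }\ g'\le M'\text{ on }[\theta,c]
\quad\Longrightarrow\quad g\text{ is good}. \tag{8}
$$

Note also that $f_I'-M'=K\log(q_I/Q)\le0$.

**The induction.** We again prove that $f_I\ge0$ on $[c,\infty)$. If $w$ is constant on $I$, this follows from $c\ge1/K$. Suppose it holds for all children $J$ of $I$. We cap the ratios $\rho_J$ at $\sigma$ by setting

$$
\tau_J=\min(\rho_J,\sigma),\qquad\lambda_J=\rho_J/\tau_J,\qquad g_J(t)=\lambda_Jf_J(t/\lambda_J).
$$

The recursion becomes

$$
f_I(t)=\frac1N\sum_J\tau_J\,g_J(t/\tau_J). \tag{9}
$$

We check that every $g_J$ is good. If $\rho_J\le\sigma$, then $g_J=f_J$ and (8) applies. Suppose that $\rho=\rho_J>\sigma$, and write $\lambda=\rho/\sigma$. With $L$ running over the children of $I$, we have $q_I^N=\prod_L(q_L/\rho_L)$. Since $q_L\ge1$, the arithmetic–geometric mean inequality gives

$$
\frac{q_J}{\rho}\le Q^N\prod_{L\ne J}\rho_L\le Q^N\Big(\frac{N-\rho}{N-1}\Big)^{N-1}.
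$$

By (6), $\sigma Q^{N-1}=a^{1-N}$. Hence

$$
\frac{q_J}{\lambda Q}\le\Big(\frac{N-\rho}{N-\sigma}\Big)^{N-1}\le e^{-(\rho-\sigma)/a}=e^{-(\lambda-1)/\theta}.
$$

For $t\ge\theta$ it follows that

$$
g_J'(t)-M'(t)=\frac{\lambda-1}t+K\log\frac{q_J}{\lambda Q}
\le(\lambda-1)\Big(\frac1t-\frac K\theta\Big)\le0 .
$$

In particular $g_J'(c)\le0$. Also $g_J'(\lambda c)=f_J'(c)\le M'(c)=0$. The derivative

$$
g_J'(t)=\lambda/t-1+K\log(q_Jt/\lambda)
$$

is a convex function of $\log t$, so $g_J'\le0$ on $[c,\lambda c]$. By the induction hypothesis $g_J\ge0$ on $[\lambda c,\infty)$, and therefore on $[c,\infty)$. By (8), $g_J$ is good.

Now let $s=\theta\max_J\tau_J\in[\theta,a]$. By (9),

$$
f_I\ge0\ \text{ on }[s,\infty),\qquad f_I(s)\ge\frac{s}{N\theta}\,M(\theta).
$$

If $s\le c$, we are done. Otherwise (7) and $f_I'\le M'$ give $f_I\ge M\ge0$ on $[c,s]$. This completes the induction.

Finally,

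$$
0\le f_{I_0}(c)-M(c)=E-H_{I_0}+Kc\log(q_{I_0}/Q)\le E-H_{I_0}.\qquad∎
$$
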